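\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{On the converse to a theorem of Prokhorov-Shokurov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\rw}{\rightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
By results of Prokhorov-Shokurov and Fujino-Gongyo, every normal projective image of a Fano manifold is of Fano type. We show that the converse fails, even for smooth varieties. We construct a smooth rational fivefold of Fano type which is not the image of any projective manifold with nef anticanonical bundle. We also construct a terminal Fano threefold which is not the image of any log canonical pair $(X,D)$ such that $X$ has quotient singularities and $-(K_X+D)$ is nef. In both cases the source may have any dimension.
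\end{abstract}
\maketitle

\section{\bf Introduction}

How much of the positivity of $-K_X$ survives under a surjective morphism $f:X\rw Y$? When $f$ is smooth, one can pass from $-K_X$ to $-K_Y$ the property of being ample (Koll\'ar-Miyaoka-Mori \cite{KMM}), nef and big (Fujino-Gongyo \cite{FG1}) or semi-ample (Birkar-Chen \cite{BC}). Singular fibers change the picture. Wi\'sniewski \cite{W} found a Fano conic bundle whose base is not Fano, and Romano \cite{R} found some whose base is not weak Fano.

What survives in general is logarithmic positivity. A normal projective variety $Y$ is of {\it Fano type} if there is a klt pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ ample. Prokhorov-Shokurov \cite{PS} proved that this property descends along contractions, and Fujino-Gongyo \cite{FG2} extended this to all surjective morphisms. If $-K_X$ is only nef, then $-K_Y$ is pseudo-effective by Chen-Zhang \cite{CZ}, and the canonical bundle formula of Filipazzi \cite{Fi} refines this statement for contractions.

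Every variety of Fano type satisfies all of these necessary conditions. So one is led to ask whether they describe the images exactly:
\medskip

\noindent{\bf Question A}. {\em Is every variety of Fano type the image of a Fano manifold, or at least of a projective manifold with nef anticanonical bundle? Is this true for smooth varieties of Fano type?}
\medskip

We have not seen this question stated in print, and we know of no earlier result that decides it. The difficulty is that neither the dimension of $X$ nor the number of components of a fiber is bounded, so the boundedness of Fano manifolds gives no information.

All varieties are defined over $\bC$. We answer both parts of Question A in the negative:
\medskip

\noindent{\bf Main Theorem}. {\em
\begin{itemize}
\item[(1)] There is a Fano threefold $V$ with terminal singularities that has the following property. If $(X,D)$ is a projective log canonical pair, $X$ has at worst quotient singularities and $-(K_X+D)$ is nef, then there is no surjective morphism $X\rw V$.
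\item[(2)] There is a smooth projective rational fivefold $Y$ of Fano type that has the following property. If $X$ is a projective manifold and $-K_X$ is nef, then there is no surjective morphism $X\rw Y$.
\end{itemize}}
\medskip

\begin{rem}
The negativity of $-K_Y$ on special curves is not in itself an obstruction. The fiberwise $m$-th power map exhibits each Hirzebruch surface ${\mathbb F}_m$, $m\geq 1$, as an image of the del Pezzo surface ${\mathbb F}_1$.
\end{rem}

Both varieties in the theorem are explicit. We call a threefold singularity an {\it $A_2$-point} if it is analytically isomorphic to $xy+z^2+t^3=0$. Such a point is terminal.

\begin{exmp}\label{three}
For general $\alpha_1,\alpha_2,\alpha_3\in\bC$, let $V\subset\bP(1,5,6,22,33)$ be the hypersurface of degree $66$ given by
$$x_4^2=x_0x_1^{13}+x_2^{11}+x_3^3+\alpha_1x_0^{56}x_1^2+\alpha_2x_0^{48}x_2^3+\alpha_3x_0^{22}x_3^2.$$
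By Bertini's theorem, the only singularity in the chart $x_0=1$ is the origin $P$, which is an $A_2$-point. Along $x_0=0$ the hypersurface is quasi-smooth, with singular points of types $\frac12(1,1,1)$, $\frac13(1,1,2)$, $\frac15(1,2,3)$ and $\frac1{11}(1,5,6)$, as for the general member of this family \cite{IF}. Thus $V$ is a terminal Fano threefold, with $-K_V=\OO_V(1)$. This is the variety in (1).
\end{exmp}

\begin{exmp}\label{five}
Let $V_4\subset\bP^4$ be the quartic
$$x_0^2(x_1x_2+x_3^2)+x_0x_4^3+q(x_1,x_2,x_3,x_4)=0$$
with $q$ general. Its only singularity is an $A_2$-point $P$. Let $M$ be the blow-up of $\bP^4$ along the intersection of $V_4$ with a general octic $V_8$. We use the same letters for the strict transforms, which are disjoint. Let $H\subset M$ be the preimage of a general hyperplane. Then
\begin{equation}\label{classes}
V_8\sim V_4+4H,\qquad K_M+V_4\sim -H,\qquad V_4|_{V_4}\sim -4H|_{V_4}.
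\end{equation}
Pick distinct points $\lambda_1,\dots,\lambda_{17}\in\bP^1$, and let $Y$ be the blow-up of $M\times\bP^1$ along the subvarieties $H\times\{\lambda_i\}$. This smooth rational fivefold is the variety in (2).

Let us check that $Y$ is of Fano type. Put
$$\Lambda=\Big(\tfrac{33}{34}V_4+\tfrac1{34}V_8+\tfrac{15}{17}H\Big)\times\bP^1+\tfrac2{17}\sum_i M\times\{\lambda_i\}.$$
Since $V_4$ has canonical singularities, $(M\times\bP^1,\Lambda)$ is klt. By \eqref{classes}, $K_{M\times\bP^1}+\Lambda\sim_\bQ0$. As $\Lambda$ has multiplicity $1$ along each center, its strict transform $\Lambda_Y$ gives a klt pair with $K_Y+\Lambda_Y\sim_\bQ0$. Now $\frac1{34}V_8\sim_\bQ\frac1{34}V_4+\frac2{17}H$, and the pull-back of $H$ contains the exceptional divisor over $H\times\{\lambda_1\}$. So $\Lambda_Y$ is $\bQ$-linearly equivalent to the sum of an effective divisor and the pull-back of $\frac1{17}\OO_{\bP^4\times\bP^1}(1,1)$. Hence $\Lambda_Y$ is big, and $Y$ is of Fano type.
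\end{exmp}

\begin{rem}
The presence of an $A_2$-point is not an obstruction either. If a cubic threefold has an $A_2$-point as its only singularity, then its blow-up at that point is a smooth Fano threefold.
\end{rem}

The proof compares two estimates for the log canonical threshold of the pull-back of the maximal ideal $\fm_P$. By differentiating the equation $xy+z^2+t^3$ on the source, we find that the threshold is at most $3/2$ along every component of the fiber over $P$. By semi-positivity, it is at least $7/4$ along one connected component of that fiber. For (2), the comparison takes place on a log canonical place over $X$ which dominates $V_4\times\bP^1$.

\section{\bf Proof of the Main Theorem}

We first fix the notation and establish five lemmas. Our terminology for singularities is that of \cite{KM}.

\begin{defn}
A {\it pair} $(X,D)$ consists of a normal variety $X$ and an effective $\bQ$-divisor $D$ with $K_X+D$ $\bQ$-Cartier. A {\it valuation} means a positive rational multiple of $\ord_E$, where $E$ is a prime divisor over $X$. We write $A_{X,D}$ for the log discrepancy, so that $A_{X,D}(c\cdot\ord_E)=c(1+a(E,X,D))$. We use the same notation when $D$ is not effective. For an ideal $\mathfrak a$, we say that $(X,D+c\,\mathfrak a)$ is {\it klt} if $A_{X,D}(w)>c\,w(\mathfrak a)$ for all valuations $w$.
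\end{defn}

Under a dominant morphism, a valuation restricts either to a valuation or to the trivial one.

The global input is the following form of the canonical bundle formula. It goes back to Kawamata \cite{Ka} and Ambro \cite{A}, and is due to Filipazzi in this generality.

\begin{lem}\label{cbf}
Let $(X,D)$ be a projective pair with $-(K_X+D)$ nef. Let $f_0:X\rw Z$ be a contraction with $\dim Z>0$, and assume that $(X,D)$ is log canonical over the generic point of $Z$. Then there are a resolution $\rho:Z'\rw Z$ and $\bQ$-divisors $B'$, $N'$ on $Z'$ such that $N'$ is nef, $K_{Z'}+B'+N'\sim_\bQ0$, and
\begin{equation}\label{disc}
A_{Z',B'}(v)=\inf\{A_{X,D}(w)\ :\ w|_{\bC(Z)}=v\}
\end{equation}
for every valuation $v$ of $Z$. Moreover $\rho_*B'\geq0$.
\end{lem}

\begin{proof}
Apply \cite[Theorem 1.4]{Fi} to the generalized pair with boundary $D$ and nef part $-(K_X+D)$. (Vertical components of $D$ with coefficient greater than $1$ do no harm: subtracting a pull-back from $Z$ removes them and leaves the moduli part unchanged.) Take for $Z'$ a model on which the moduli b-divisor descends, and for $B'$, $N'$ the traces of the discriminant and of the moduli part. Then \eqref{disc} is the definition of the discriminant. Each prime divisor on $Z$ is dominated by a prime divisor on $X$, whose log discrepancy is at most $1$. This gives $\rho_*B'\geq 0$.
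\end{proof}

\begin{lem}\label{theta}
Let $(X,D)$ be a projective pair with $-(K_X+D)$ nef. Let $f:X\rw S$ be a surjective morphism onto a normal $\bQ$-Gorenstein projective variety of positive dimension, and assume that $(X,D)$ is log canonical over the generic point of $S$. Let
$$X\overset{f_0}\longrightarrow Z\overset{g}\longrightarrow S$$
be the Stein factorization, and let $R$ be the ramification divisor of $g$. Fix a nef and big $\bQ$-Cartier divisor $L$ on $S$ and a rational number $\delta>0$.

Then there is a $\bQ$-Cartier divisor $\Theta\geq R$ with $\Theta\sim_\bQ g^*(-K_S+\delta L)$ such that
\begin{equation}\label{ineq}
A_{Z,\Theta}(v)\leq A_{X,D}(w)
\end{equation}
whenever $v=w|_{\bC(Z)}$ is non-trivial and its center meets the \'etale locus of $g$.
\end{lem}

\begin{proof}
Take $Z'$, $B'$ and $N'$ from Lemma \ref{cbf}. The divisor $N'+\delta\rho^*g^*L$ is big, so it is $\bQ$-linearly equivalent to some $N_\delta\geq0$. Put
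$$\Theta'=(K_{Z'}-\rho^*g^*K_S)+B'+N_\delta\sim_\bQ\rho^*g^*(-K_S+\delta L).$$
Then $\Theta=\rho_*\Theta'$ is $\bQ$-Cartier, $\Theta'=\rho^*\Theta$ and $\Theta\geq R$. Over the \'etale locus of $g$ we have $K_{Z'}+B'+N_\delta=\rho^*(K_Z+\Theta)$. Hence $A_{Z,\Theta}(v)\leq A_{Z',B'}(v)$, and \eqref{ineq} follows from \eqref{disc}.
\end{proof}

The next lemma is the upper estimate. It is here that the smoothness of the source is used.

\begin{lem}\label{upper}
Let $M$ be a smooth fourfold and $V\subset M$ a divisor with an $A_2$-point $P$. Let $\psi:U\rw M$ be a morphism from a smooth variety. Let $W\subset U$ be a subvariety along which the pull-back of a local equation of $V$ vanishes to order at least $4$, or identically. Let $(G,\Delta)$ be a pair with a morphism $G\rw W$ such that $I=\fm_P\OO_G\neq0$.

Then, for every generic point $\xi$ of the zero locus of $I$, there is a valuation $w$ of $G$ centered at $\xi$ with
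$$A_{G,\Delta}(w)\leq\tfrac32\,w(I).$$
\end{lem}

\begin{proof}
Choose formal coordinates $x,y,z,t$ at $P$ in which $V$ is defined by $s=xy+z^2+t^3$. Let $(\OO,\fm)$ be the completed local ring of $U$ at the image of $\xi$, and let $(\OO',\fn)$ be that of $G$ at $\xi$. We regard $x,y,z,t,s$ as elements of both rings. Thus $s\in\fm^4$ in $\OO$, and $s=0$ in $\OO'$. Put $h=\dim\OO'$. Since $I\OO'$ is $\fn$-primary and $\dim V=3$, we have $1\leq h\leq3$. We claim that one of the following holds, after possibly exchanging $x$ and $y$:
\begin{itemize}
\item[(a)] $I\OO'\subset\fn^2$;
\item[(b)] $h\leq2$ and $I\OO'\subset(x)+\fn^2$.
\end{itemize}

Note that if $z,t$ lie in the maximal ideal of a regular local ring and $z^2+t^3$ has order at least $4$, then $z$ and $t$ both have order at least $2$. So if $x,y\in\fm^2$, then $z,t\in\fm^2$ and (a) holds.

Otherwise we may assume that $x\notin\fm^2$. The same remark, applied to the regular ring $\OO/(x)$, gives $z,t\in(x)+\fm^2$. Choose a local vector field $\partial$ on $U$ such that $\partial x$ is a unit of $\OO$. As the equation of $V$ vanishes to order at least $2$ along $W$, the element
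$$\partial s=y\,\partial x+x\,\partial y+2z\,\partial z+3t^2\,\partial t$$
maps to zero in $\OO'$. Therefore, in $\OO'$, we have $y\in(x,z,t^2)$ and $z^2=-xy-t^3\in(x,t)$. So $I\OO'\subset(x)+\fn^2$, and $I\OO'$ has the same radical as $(x,t)$. This is (b).

In case (a), choose $a_1,\dots,a_h\in\OO_{G,\xi}$ generating a reduction of $\fm_\xi$, and $b_1,\dots,b_k\in\OO_{G,\xi}$ lifting a transcendence basis of the residue field. Let $w$ be the order along a divisor over $\xi$ on the normalized blow-up of $\fm_\xi$. This blow-up is finite over that of $(a_1,\dots,a_h)$. So $w(a_i)=w(\fm_\xi)$, and the residues of $a_2/a_1,\dots,a_h/a_1,b_1,\dots,b_k$ are algebraically independent. It follows that
$$\omega=da_1\wedge\dots\wedge da_h\wedge db_1\wedge\dots\wedge db_k$$
has order $h\,w(\fm_\xi)-1$ along this divisor. Since $\operatorname{div}(\omega)+\Delta$ is effective near $\xi$,
$$A_{G,\Delta}(w)=h\,w(\fm_\xi)-w(\operatorname{div}(\omega)+\Delta)\leq3\,w(\fm_\xi)\leq\tfrac32\,w(I).$$

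Suppose that (b) holds and (a) does not. If $h=1$, take $w=\ord_\xi$. If $h=2$ and $G$ is singular at $\xi$, take an exceptional divisor of the minimal resolution of $\operatorname{Spec}\OO_{G,\xi}$. In both cases $A_{G,\Delta}(w)\leq1\leq w(I)$. Finally, if $h=2$ and $G$ is smooth at $\xi$, there are regular parameters $a_1,a_2$ with $I_\xi\subset(a_1,a_2^2)$. The monomial valuation with weights $(2,1)$ has $A_{G,\Delta}(w)\leq3$ and $w(I)\geq2$.
\end{proof}

For the lower estimate we must control the finite part of the Stein factorization, whose degree is arbitrary. If $P\in V$ is an $A_2$-point, a {\it nodal section} will mean a curve $C\subset V$ which is cut out near $P$ by two functions and has a node at $P$.

\begin{lem}\label{cover}
Let $(V,P)$ be an $A_2$-point and $C$ a nodal section. Let $g:(Z,Q)\rw(V,P)$ be a finite surjective morphism of normal analytic germs, of degree $e$ and with ramification divisor $R$. Let $\Theta\geq R$ be a $\bQ$-Cartier divisor such that $g(\Supp\Theta)$ contains no branch of $C$. Then
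$$(g_*\Theta\cdot C)_P\geq e-1.$$
\end{lem}

\begin{proof}
The two equations of $C$ present $V$ as a deformation of a node. So we may choose a representative
$$V=\{(z_1,z_2,\tau)\ :\ z_1z_2=\varphi(\tau),\ |z_1|\leq1,\ |z_2|\leq1,\ \tau\in T\},$$
where $T\subset\bC^2$ is a small ball, $\varphi(0)=0$, and $C$ is the fiber $V_0$. Write $g_*R=\sum b_iB_i$ and put $B=\{P\}\cup\bigcup B_i$. After shrinking $T$, we have $|\varphi|<\frac14$ and $B\subset\{|z_1|,|z_2|<\frac12\}$. Then $B_i$ is finite over $T$, say of degree $d_i$, and
$$m:=\sum b_id_i\leq(g_*\Theta\cdot C)_P.$$

Over $V\setminus B$, the map $g$ is a connected unramified covering. For a loop $\gamma$ in $V\setminus B$, let $\ell(\gamma)$ be $e$ minus the number of cycles of its monodromy. This is the least number of transpositions needed to write the monodromy. Hence $\ell$ is subadditive and invariant under conjugation. A meridian of $B_i$ has $\ell=b_i$.

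We first show that $g^{-1}(V_\tau\setminus B)$ is connected for general $\tau$. There is a complement $T^0\subset T$ of a hypersurface over which $V\setminus B$ is a fiber bundle $V^0\rw T^0$, with punctured annuli as fibers. The map $\pi_1(V^0)\rw\pi_1(V\setminus B)$ is surjective. The section $z_1=1$, $z_2=\varphi(\tau)$ avoids $B$ over the whole ball $T$, so the loops lying in it are trivial in $V\setminus B$. Therefore $\pi_1(V_\tau\setminus B)\rw\pi_1(V\setminus B)$ is surjective, as required.

Let $\gamma_j$ be the boundary circle $|z_j|=1$ of $V_\tau$. Its free homotopy class in $V\setminus B$ does not depend on $\tau\in T$. Cap off a general $V_\tau$ to a sphere. The Riemann-Hurwitz formula gives
\begin{equation}\label{RH}
m+\ell(\gamma_1)+\ell(\gamma_2)\geq2e-2.
\end{equation}

Since $\dim T=2$, there is $\tau_1\neq0$ with $\varphi(\tau_1)=0$. The fiber $V_{\tau_1}$ is a union of two holomorphic discs $D_1$, $D_2$ in the smooth locus of $V$, bounded by $\gamma_1$, $\gamma_2$. We have $(D_1+D_2)\cdot B_i=d_i$. Perturb $D_j$ holomorphically near each point of $D_j\cap B$, so that all intersections become transverse and stay positive. This writes $\gamma_j$ as a product of conjugates of meridians, in which $B_i$ occurs $D_j\cdot B_i$ times. Thus $\ell(\gamma_1)+\ell(\gamma_2)\leq m$, and \eqref{RH} yields $m\geq e-1$.
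\end{proof}

We now average over the sheets of the cover, in the spirit of \cite{FG2}.

\begin{lem}\label{lower}
Let $V$ be a normal threefold with an $A_2$-point $P$ and a nodal section $C$. Let $g:Z\rw V$ be finite of degree $n$, where $Z$ is a disjoint union of normal threefolds. Let $\Theta$ be a $\bQ$-Cartier divisor on $Z$ which is at least the ramification divisor. Assume that $g(\Supp\Theta)$ contains no branch of $C$ at $P$, and that
$$(g_*\Theta\cdot C)_P<\tfrac n2.$$
Then there is a point $Q\in g^{-1}(P)$ at which $g$ is \'etale and near which $(Z,\Theta+\frac74\fm_Q)$ is klt.
\end{lem}

\begin{proof}
For $Q\in g^{-1}(P)$, let $e_Q$ be the local degree of $g$, and let $m_Q$ be the contribution of the germ $(Z,Q)$ to $(g_*\Theta\cdot C)_P$. Since $\sum e_Q=n$, some $Q$ has $m_Q<e_Q/2$. Lemma \ref{cover} gives $e_Q-1<e_Q/2$. So $e_Q=1$, $g$ is \'etale at $Q$, and $m_Q<1/2$.

Let $\sigma:\tilde Z\rw Z$ be the blow-up of the $A_2$-point $Q$. The exceptional divisor $E$ is a quadric cone, $\tilde Z$ is smooth along $E$, and $K_{\tilde Z}=\sigma^*K_Z+E$ near $E$. Write $\sigma^*\Theta=\tilde\Theta+\mu E$. As $C$ has multiplicity $2$ at $P$, we have $2\mu\leq m_Q$. Hence $\mu<1/4$.

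The divisor $\tilde\Theta|_E$ has class $\mu\,\OO_E(1)$. Its pull-back by the double cover $\bP^2\rw E$ has degree $2\mu<1$. So $(E,\tilde\Theta|_E)$ is klt by \cite[Proposition 5.20]{KM}. By inversion of adjunction \cite[Theorem 5.50]{KM}, $(\tilde Z,\tilde\Theta+E)$ is plt near $E$. Finally $\fm_Q\OO_{\tilde Z}=\OO_{\tilde Z}(-E)$ and
$$\sigma^*(K_Z+\Theta)+\tfrac74E=K_{\tilde Z}+\tilde\Theta+(\mu+\tfrac34)E,$$
where $\mu+\frac34<1$.
\end{proof}
\bigskip

\begin{proof}[{\bf Proof of the Main Theorem (1)}]
Let $V$ and $P$ be as in Example \ref{three}. For general $\beta_2,\beta_3\in\bC$, consider the curve
$$C=\{x_2=\beta_2x_0x_1,\ x_3=\beta_3x_0^{17}x_1\}\subset V.$$
In the chart $x_0=1$, it is the preimage of a general line through the origin under the double cover $(x_1,x_2,x_3)$. So $C$ is a nodal section, and it can be chosen with no component in a given divisor. Its only point on $x_0=0$ is $(0:1:0:0:0)$. Hence the divisor $\{x_1=0\}\sim-5K_V$ meets $C$ only at $P$, with multiplicity $2$. Thus
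$$-K_V\cdot C=\tfrac25.$$

Suppose that $(X,D)$ is as in the statement and $f:X\rw V$ is surjective. Apply Lemma \ref{theta} with $L=-K_V$ and $\delta=1/5$, and put $n=\deg g$. For general $C$,
$$(g_*\Theta\cdot C)_P\leq g_*\Theta\cdot C=\tfrac{12}{25}\,n<\tfrac n2.$$
Let $Q\in Z$ be the point given by Lemma \ref{lower}.

Since $X$ has quotient singularities, there is a dominant quasi-finite morphism $\pi:U\rw X$, \'etale in codimension one, such that $U$ is smooth and $\pi(U)$ meets $f_0^{-1}(Q)$. We may assume that $U$ maps into the chart $M=\{x_0\neq0\}\cong\bC^4$. Let $\xi$ be a generic point of the preimage of $Q$ in $U$. Apply Lemma \ref{upper} with $G=W=U$ and $\Delta=0$. We get a valuation $\tilde w$ centered at $\xi$ with $A_U(\tilde w)\leq\frac32\tilde w(\fm_P)$.

Let $w$ and $v$ be the restrictions of $\tilde w$ to $\bC(X)$ and $\bC(Z)$. Then $v$ is centered at $Q$, and $v(\fm_Q)=\tilde w(\fm_P)>0$. As $K_U=\pi^*K_X$, we have $A_X(w)=A_U(\tilde w)$. By Lemma \ref{lower} and \eqref{ineq},
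$$\tfrac74\,v(\fm_Q)<A_{Z,\Theta}(v)\leq A_{X,D}(w)\leq A_X(w)\leq\tfrac32\,v(\fm_Q),$$
which is absurd.
\end{proof}
\bigskip

\begin{proof}[{\bf Proof of the Main Theorem (2)}]
We use the notation of Example \ref{five}. Let $S\subset Y$ be the pull-back of $V_4\subset M$. Then $S$ is the blow-up of $V_4\times\bP^1$ along the $17$ smooth surfaces $(H\cap V_4)\times\{\lambda_i\}$. It is normal and Gorenstein, with singular locus $\{P\}\times\bP^1$. For general $\lambda\in\bP^1$, the fiber $S_\lambda$ of $S\rw\bP^1$ is a copy of $V_4$.

Suppose that $X$ is a projective manifold with $-K_X$ nef and that $f:X\rw Y$ is surjective. Let $\varepsilon>0$ be the log canonical threshold of $f^*S$ over the generic point of $S$.
\medskip

\noindent{\it Step 1. We have $\varepsilon\leq1/4$.}

Let $X\rw Y_1\overset{p}\rw Y$ be the Stein factorization of $f$. Put $k=\deg p$, and let $R_p$ be the ramification divisor of $p$. Apply Lemma \ref{cbf} to $X\rw Y_1$, and push the resulting relation forward to $Y$. We obtain
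\begin{equation}\label{push}
-kK_Y\sim_\bQ p_*(R_p+\rho_*B')+p_*\rho_*N'.
\end{equation}
The first term on the right is effective. Let $S_i$ be a component of $p^{-1}(S)$, with ramification index $r_i$. A valuation $w$ of $X$ restricting to $\ord_{S_i}$ satisfies $A_X(w)\geq\varepsilon\,w(f^*S)=\varepsilon r_i$. By \eqref{disc}, the coefficient of $S_i$ in $R_p+\rho_*B'$ is at most
$$(r_i-1)+(1-\varepsilon r_i)=(1-\varepsilon)r_i.$$
So the coefficient of $S$ in $p_*(R_p+\rho_*B')$ is at most $(1-\varepsilon)k$.

Let $C'$ be a general plane section of a general $S_\lambda$. Such curves sweep out a dense subset of $S$. By \eqref{classes}, $S\cdot C'=-16$ and $-K_Y\cdot C'=-12$. The nef class $N'$ is a limit of ample $\bQ$-divisors, and these can be chosen effective with no component mapping onto $S$. Hence $p_*\rho_*N'\cdot C'\geq0$. Intersecting \eqref{push} with $C'$ gives $-12\geq-16(1-\varepsilon)$, that is, $\varepsilon\leq1/4$.
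\medskip

\noindent{\it Step 2. A pair over $S$.}

Take a dlt model $\pi:X'\rw X$ of $(X,\varepsilon f^*S)$, as in \cite[Theorem 3.2]{Fi}. Thus
$$K_{X'}+D'=\pi^*(K_X+\varepsilon f^*S)$$
with $D'\geq0$, and the pair $(X',D')$ becomes dlt when all coefficients greater than $1$ are replaced by $1$. Over the generic point of $S$, this pair is dlt and not klt. Over $Y\setminus S$ it is klt. So $D'$ has a component of coefficient $1$ which maps onto $S$. Let $G$ be its normalization, and write
$$K_G+\Delta=(K_{X'}+D')|_G.$$
By adjunction, $\Delta\geq0$ and $(G,\Delta)$ is log canonical over the generic point of $S$. By \eqref{classes}, $-S|_S$ is nef. Therefore
$$-(K_G+\Delta)=(-K_X)|_G+\varepsilon(-S)|_G$$
is nef.

Let $W\subset X$ be the image of $G$. Since $X$ is smooth and $(X,\varepsilon f^*S)$ is not klt at the generic point of $W$, Step 1 gives
\begin{equation}\label{mult}
\operatorname{mult}_W(f^*S)\geq1/\varepsilon\geq4.
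\end{equation}
\medskip

\noindent{\it Step 3. The lower estimate.}

Let $L$ be the pull-back of $\OO_{\bP^4\times\bP^1}(1,1)$ to $S$, and put $\delta=1/200$. Apply Lemma \ref{theta} to $(G,\Delta)\rw S$. We get the Stein factorization $G\overset{f_0}\rw Z\overset{g}\rw S$ and a divisor $\Theta$ on $Z$. Put $n=\deg g$.

Let $F\subset S$ be the strict transform of $(H\cap V_4)\times\bP^1$. It is disjoint from $\{P\}\times\bP^1$. Its general ruling $l$ satisfies
$$F\cdot l=-17,\qquad -K_S\cdot l=-15,\qquad L\cdot l=1.$$
Write
$$\tfrac1n\,g_*\Theta=cF+\Gamma\sim_\bQ-K_S+\delta L,$$
where $\Gamma\geq0$ does not contain $F$. From $\Gamma\cdot l\geq0$ we get $c\geq(15-\delta)/17$.

Choose $\lambda\in\bP^1$ general. Then the fiber $Z_\lambda$ is normal, $g_\lambda:Z_\lambda\rw S_\lambda$ has degree $n$, and $\Theta_\lambda=\Theta|_{Z_\lambda}$ is at least the ramification divisor of $g_\lambda$. Let $C\subset S_\lambda=V_4$ be a general plane section through $P$. It is a nodal section, and $-K_S\cdot C=L\cdot C=F\cdot C=4$. Thus
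$$\tfrac1n\,(g_{\lambda*}\Theta_\lambda\cdot C)_P\leq\Gamma\cdot C=4(1+\delta-c)\leq\frac{8+72\delta}{17}<\frac12.$$
By Lemma \ref{lower}, there is a point $Q$ over $(P,\lambda)$ at which $g_\lambda$ is \'etale and near which $(Z_\lambda,\Theta_\lambda+\frac74\fm_P\OO_{Z_\lambda})$ is klt.

The morphism $g$ is then unramified at $Q$. Since $S$ is normal, $g$ is \'etale at $Q$. Replace $\frac74\fm_P$ by $\frac78$ times the sum of the divisors of two general elements of $\fm_P$, and apply inversion of adjunction to the Cartier divisor $Z_\lambda\subset Z$. It follows that
\begin{equation}\label{klt}
(Z,\Theta+\tfrac74\fm_P\OO_Z)\ \text{ is klt near }Q.
\end{equation}
\medskip

\noindent{\it Step 4. The upper estimate.}

Let $\Sigma$ be the component of $g^{-1}(\{P\}\times\bP^1)$ through $Q$. Let $\xi$ be the generic point of a component of $f_0^{-1}(\Sigma)$ which dominates $\Sigma$. Then $\xi$ is a generic point of the zero locus of $\fm_P\OO_G$. By \eqref{mult}, Lemma \ref{upper} applies to $V_4\subset M$, with $U=X$. It gives a valuation $w$ of $G$ centered at $\xi$ with $A_{G,\Delta}(w)\leq\frac32w(\fm_P)$.

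The restriction $v$ of $w$ to $\bC(Z)$ has center $\Sigma$, which contains $Q$. By \eqref{klt} and \eqref{ineq},
$$\tfrac74\,w(\fm_P)<A_{Z,\Theta}(v)\leq A_{G,\Delta}(w)\leq\tfrac32\,w(\fm_P).$$
Since $w(\fm_P)>0$, this is a contradiction.
\end{proof}

We close with two consequences.

\begin{cor}
For every $d\geq5$ there is a smooth projective rational variety of Fano type, of dimension $d$, which is not the image of any Fano manifold, weak Fano manifold or projective manifold with numerically trivial canonical class.
\end{cor}

\begin{proof}
Take $Y\times\bP^{d-5}$. A surjective morphism onto it induces one onto $Y$, which is excluded by part (2) of the Main Theorem.
\end{proof}

\begin{rem}
We do not know whether such smooth examples exist in dimension at most $4$.
\end{rem}

\begin{cor}
For a positive integer $d$, the following are equivalent:
\begin{itemize}
\item[(1)] every $d$-dimensional variety of Fano type is the image of a variety of Fano type with quotient singularities;
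\item[(2)] $d\leq2$.
\end{itemize}
\end{cor}

\begin{proof}
A variety of Fano type of dimension at most $2$ has quotient singularities itself. For $d\geq3$, the terminal Fano variety $V\times\bP^{d-3}$ violates (1), by part (1) of the Main Theorem.
\end{proof}

\end{document}
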